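\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\td}{\operatorname{tr.deg}}
\newcommand{\rmi}{\mathrm i}
\newcommand{\be}{\mathbf e}

\title{Integrability of the Contracted Elliptic $SL(N,\C)$ Tops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Liouville integrability survives contractions of algebraic groups, even when the rank of the Poisson bracket drops, and apply this to the Inozemtsev limit of the elliptic $SL(N,\C)$ top. The power scalings of the off-diagonal coordinates that keep the bracket and the Hamiltonian finite form an explicit polyhedron. Every point of it gives a system that is integrable, with rational integrals, on all symplectic leaves of maximal dimension, and on all leaves if the limiting algebra is solvable. The systems of Aminov and Arthamonov, whose integrability they proved for relatively prime $N$ and $p$, correspond to particular points of this polyhedron. For these systems we also give complete sets of polynomial Hamiltonians and Casimir functions for all $p<N/2$. The number of degrees of freedom is $p(N-1)+\gcd(N,p)-1$.
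\end{abstract}

\tableofcontents

\section{Introduction}

We consider the Hamiltonian systems that arise from the elliptic $SL(N,\C)$ top \cite{RS,KLO} when the elliptic curve degenerates and the coordinates are rescaled at the same time. Limits of this kind go back to Inozemtsev \cite{Inoz}, who obtained Toda chains from the elliptic Calogero--Moser model. Chernyakov and Zotov \cite{CZ} extended them to models with spin, and Smirnov \cite{Smirnov} obtained trigonometric and rational tops by singular gauge transformations. In \cite{AA} Aminov and Arthamonov derived the Toda chains from the top. They also found a family of limiting systems whose Lax matrices are periodic band matrices with $p<N/2$ diagonals on each side of the main one. They proved integrability on generic symplectic leaves when $\gcd(N,p)=1$. They left open both the integrability in the other cases and the description of the Hamiltonians and Casimir functions. A nonautonomous version of the limit was studied in \cite{Aminov}.

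Such a limit contracts the Lie algebra, and the dimension of the symplectic leaves usually decreases. The limits of the integrals still commute, but they can turn into Casimir functions, so completeness has had to be checked for each system separately. Particular contractions of Gaudin models were treated in \cite{Chern,MPR}. Yakimova \cite{Yak} obtained general results on the Casimir functions of contractions that preserve the dimension of generic leaves. We know of no earlier general theorem on integrability when this dimension drops.

Our first goal is to solve the problem of \cite{AA}. We do this for a larger family, with $a$ diagonals above and $b$ diagonals below the main one. Proposition~\ref{p:band} shows that the spectral invariants form a complete set and that the generic leaves have dimension
\[
(N-1)(a+b)+\gcd(N,a)+\gcd(N,b)-2 .
\]

Our second and main goal is to show that no special choice of the scaling is needed. Proposition~\ref{p:general} states that an integrable system on the dual of a Lie algebra remains integrable under any algebraic contraction, as defined in Subsection~\ref{s:contr}. No Lax pair is used. The proof replaces the lower arrow of the diagram
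\[
\begin{array}{ccc}
\text{system on }T^*G&\longrightarrow&\text{system on }T^*G_0\\
\uparrow&&\downarrow\\
\text{top on }\g^*&\longrightarrow&\text{limiting top on an orbit in }\g_0^*
\end{array}
\]
by the other three. Along the upper arrow the bracket stays nondegenerate. We then find all scalings of the elliptic top with a finite limit (Proposition~\ref{p:poly}) and conclude that all the limiting systems are integrable (Proposition~\ref{p:main}).

The left arrow is the classical lift of Mishchenko and Fomenko \cite{MF}. The upper one rests on an elementary case of Abhyankar's inequality \cite{Abh}, which plays the same role as Ziglin's lemma \cite{Ziglin}. The new step is the right arrow. Known results on reduced integrability (see the survey \cite{Jov}) concern proper group actions and noncommutative integrability. Here the integrals need not be invariant, and we need rational integrals in involution on the orbit.

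We begin by fixing the notation.

\subsection{Elliptic $SL(N,\C)$ top}

The phase space consists of traceless $N\times N$ matrices $S$, with indices taken modulo $N$, and carries the bracket
\begin{equation}\label{e:br}
\{S_{ij},S_{kl}\}=\delta_{il}S_{kj}-\delta_{kj}S_{il}.
\end{equation}
We omit the factor $N$ used in \cite{AA}. If $dF=\Tr(\nabla F\,dS)$, then the flow of $F$ is $\dot S=\{F,S\}=[S,\nabla F]$.

Put $\be(z)=\exp(2\pi\rmi z)$, $t=\be(\tau/N)$ and $\zeta=t\,\be(-z/N)$, where $\tau$ is the modulus of the curve and $z$ is the spectral parameter. For $0<\operatorname{Im}z<\operatorname{Im}\tau$ the Lax matrix has the expansion (Appendix~\ref{a:fourier})
\begin{equation}\label{e:lax}
L^{\rm rot}(z)=2\pi\rmi\sum_{i=1}^N\sum_{n\in\mathbb Z}\zeta^n\Lambda_{i,i+n}E_{i,i+n}.
\end{equation}
Here $E_{ij}$ are the matrix units, and for $n\ge1$
\begin{equation}\label{e:coef}
\Lambda_{i,i+n}=\sum_{k\ge1}t^{(k-1)n}S_{i+k,i+k+n},\qquad
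\Lambda_{i+n,i}=-\sum_{k\ge0}t^{(k+1)n}S_{i+n-k,i-k}.
\end{equation}
The coefficients $\Lambda_{ii}=l_i$ are determined by $l_{i-1}-l_i=S_{ii}$ and $\sum_il_i=0$. Up to the factor $-4\pi^2$, the Hamiltonian is
\begin{equation}\label{e:ham}
H=\frac12\sum_{i=1}^Nl_i^2-\sum_{i=1}^N\sum_{n,k\ge1}k\,t^{kn}S_{i+n,i}S_{i+k,i+k+n}.
\end{equation}

We use the complete integrability of the top in the following form (\cite{RS,KLO}; see also \cite[Subsection 1.1]{AA}). The coefficients of the elliptic functions $\Tr L^{\rm rot}(z)^k$, $2\le k\le N$, are in involution, and $N(N+1)/2-1$ of them are independent. By \emph{integrals of the top} we mean the coefficients of the powers of $\zeta$ in these traces. They are polynomials in $S$ with coefficients holomorphic in $|t|<1$. A Jacobian minor that is nonzero for some $t$ is a nonzero power series in $t$. Hence the same number of integrals are algebraically independent over the field of formal Laurent series in $t$, or in any root of $t$.

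\subsection{Scalings and rational integrability}

A \emph{scaling} is a substitution
\begin{equation}\label{e:scal}
S_{ij}=t^{-g_{ij}}\wt S_{ij},\qquad g_{ij}\in\mathbb R,\qquad g_{ii}=0,
\end{equation}
followed by the limit $t\to+0$. In the new coordinates
\begin{equation}\label{e:sbr}
\{\wt S_{ij},\wt S_{kl}\}=\delta_{il}\,t^{g_{ki}+g_{ij}-g_{kj}}\wt S_{kj}-\delta_{kj}\,t^{g_{ij}+g_{jl}-g_{il}}\wt S_{il}.
\end{equation}
Thus the bracket has a limit exactly when
\begin{equation}\label{e:tri}
g_{ik}\le g_{ij}+g_{jk}\qquad\text{for all }i,j,k,
\end{equation}
and the terms that survive correspond to the equalities in (\ref{e:tri}).

Let $X$ be an irreducible complex symplectic variety of dimension $2n$. A Poisson commutative subfield of $\C(X)$ has transcendence degree at most $n$. We call a set $\cH\subset\C(X)$ \emph{integrable} if it lies in such a subfield of transcendence degree $n$. Then there are $n$ independent rational functions in involution with each other and with $\cH$. In particular, every Hamiltonian from $\cH$ is integrable in the Liouville sense.

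\section{Band systems for arbitrary $N$ and $p$}\label{s:band}

The spectral theory of periodic band matrices is due to van Moerbeke and Mumford \cite{MM}, and the splitting of gradients used below is standard in the $r$-matrix method \cite{RS2}. What is particular to the present systems is the role of the coordinates that do not enter the Lax matrix.

\subsection{Limiting Poisson algebra and Lax matrix}

Fix integers $a,b\ge1$ with $a+b<N$. Put $\beta=b/(a+b)$, so that $\beta a=(1-\beta)b$, and take
\begin{equation}\label{e:gab}
g_{i,i+n}=\min\{\beta n,\ (1-\beta)(N-n),\ \beta a\},\qquad 0\le n<N.
\end{equation}
For $a=b=p$ this is the scaling of \cite[Subsection 3.3]{AA}. It is the distance along a cycle on which a step forward costs $\beta$ and a step back costs $1-\beta$, cut off at the value $\beta a$. So (\ref{e:tri}) holds. For $i\ne j\ne k$ it is an equality only for two moves forward of total length at most $a$, or two moves back of total length at most $b$.

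Therefore the following brackets (\ref{e:br}) survive, and all others vanish:
\begin{itemize}
\item the brackets with the diagonal coordinates $\wt S_{ii}$;
\item the brackets of $\wt S_{i,i+m}$ with $\wt S_{j,j+n}$ for $m,n\ge1$, $m+n\le a$;
\item the brackets of $\wt S_{i+m,i}$ with $\wt S_{j+n,j}$ for $m,n\ge1$, $m+n\le b$.
\end{itemize}
We call the coordinates $\wt S_{i,i+n}$ with $a\le n\le N-b$ \emph{outer}. They commute with all off-diagonal coordinates. We regard them as the edges $i\to i+n$ of a directed graph $\Gamma$ on $\mathbb Z/N$. Since $n$ takes at least two consecutive values, $\Gamma$ is strongly connected.

Shift the spectral parameter by putting $\zeta=t^\beta\wt\zeta$. By (\ref{e:coef}), the limits $L_{ij}=\lim t^{\beta(j-i)}\Lambda_{ij}$ exist, and the nonzero ones are
\begin{equation}\label{e:L}
L_{ii}=l_i,\qquad L_{i,i+n}=\wt S_{i+1,i+n+1}\quad(1\le n\le a),\qquad L_{i+n,i}=-\wt S_{i+n,i}\quad(1\le n\le b).
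\end{equation}

We view $L$ as an element of the algebra $\mathcal M$ of doubly infinite matrices $A$ with $A_{i+N,j+N}=A_{ij}$ and finitely many nonzero diagonals. The entry $A_{ij}$ has \emph{degree} $j-i$. We write $A=A_-+A_0+A_+$ according to the sign of the degree, and put $(\Theta A)_{ij}=A_{i+1,j+1}$. The formula
\[
A(w)_{ij}=\sum_mA_{i,j+mN}\,w^m,\qquad 1\le i,j\le N,
\]
identifies $\mathcal M$ with $\operatorname{Mat}(N,\C[w^{\pm1}])$, where $w=\wt\zeta^N$ has degree $N$. Let $\langle A,B\rangle$ be the constant term of $\Tr A(w)B(w)$.

The spectral invariants $H_{kj}$ and their differentials are given by
\begin{equation}\label{e:Hkj}
\frac1k\Tr L(w)^k=\sum_jH_{kj}w^j,\qquad dH_{kj}=\langle w^{-j}L^{k-1},dL\rangle .
\end{equation}
The limit of the Hamiltonian (\ref{e:ham}) is $H_{20}$.

\subsection{Lax form of the limiting flows}

\begin{prop}\label{p:flow}
Let $F=\sum c_{kj}H_{kj}$ and $M=\sum c_{kj}w^{-j}L^{k-1}$. Choose a diagonal $D\in\mathcal M$ such that $\Theta D-D-M_0$ is scalar. Then the flow of $F$ is
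\begin{equation}\label{e:flow}
\dot L=[L,M_-+\Theta D],\qquad \dot{\wt S}_{ij}=(D_{jj}-D_{ii})\wt S_{ij}\quad\text{for outer }\wt S_{ij}.
\end{equation}
In particular, the $H_{kj}$ are in involution.
\end{prop}

\begin{proof}
By (\ref{e:L}), the coordinates that enter $L$ form the matrices $\wt S_+=\Theta^{-1}L_+$, $\wt S_0=(\Theta^{-1}-1)L_0$ and $\wt S_-=-L_-$. Hence
\[
dF=\langle\Theta^{-1}M_-,d\wt S_+\rangle+\langle D,d\wt S_0\rangle-\langle M_+,d\wt S_-\rangle .
\]
Keeping the terms of $[S,\nabla F]$ that come from the surviving brackets, we get the second formula in (\ref{e:flow}) and
\begin{gather*}
\dot L_+=[L_+,M_-+\Theta D]_+,\qquad \dot L_-=[L_-,D-M_+]_-,\\
(\Theta^{-1}-1)\dot L_0=\Theta^{-1}[L_+,M_-]_0+[L_-,M_+]_0 .
\end{gather*}
Since $[L,M]=0$, we have $[L_-,M_+]_0=-[L_+,M_-]_0$. The operator $\Theta^{-1}-1$ is injective on traceless diagonal matrices, so $\dot L_0=[L_+,M_-]_0$. This gives the Lax equation in nonnegative degrees. In negative degrees it follows from $[L,M_-+\Theta D]=[L,D-M_+]$.
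\end{proof}

\subsection{Integrability}

Put $d_+=\gcd(N,a)$, $d_-=\gcd(N,b)$ and
\[
h=\tfrac12\bigl((N-1)(a+b)+d_++d_-\bigr)-1 .
\]
Appendix~\ref{a:generic} shows that a generic $L$ has the following two properties.
\begin{itemize}
\item[(A)] The monomials $w^{-j}L^m$ with $j\in\mathbb Z$, $0\le m<N$, form a basis of the centralizer of $L$ in $\mathcal M$.
\item[(B)] Their components of highest degree, which is $ma-Nj$, are linearly independent. So are their components of lowest degree, which is $-mb-Nj$.
\end{itemize}

\begin{prop}\label{p:cas}
The products of outer coordinates along the directed cycles of $\Gamma$ and the polynomials
\begin{equation}\label{e:cas}
H_{\lceil Nj/a\rceil,\,j}\quad(1\le j\le a,\ a\nmid Nj),\qquad
H_{\lceil Nj/b\rceil,\,-j}\quad(1\le j\le b,\ b\nmid Nj)
\end{equation}
are Casimir functions. Exactly $N^2-1-2h$ of them are independent.
\end{prop}

\begin{proof}
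A product along a cycle commutes with every $\wt S_{ii}$, and so with all coordinates. The directed cycles of a strongly connected graph span its cycle space. Hence there are $N(N-a-b+1)-(N-1)$ independent products.

For the first group in (\ref{e:cas}), the matrix $M=w^{-j}L^{k-1}$ has highest degree $(k-1)a-Nj$, which lies between $1-a$ and $-1$. Thus $M=M_-$, we can take $D=0$, and the flow (\ref{e:flow}) is trivial. These $a-d_+$ polynomials depend only on $L_+$. By (B), their gradients with respect to the entries of $L$ of degrees $1,\dots,a-1$ are linearly independent.

For the second group $M=M_+$, and the flow is again trivial. These $b-d_-$ polynomials depend only on $L_-$, and their gradients with respect to the entries of degrees $-1,\dots,1-b$ are independent. The cycle products contain none of the entries just listed. So the three numbers add up, and their sum is $N^2-1-2h$.
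\end{proof}

\begin{prop}\label{p:band}
For all $a,b\ge1$ with $a+b<N$, the generic symplectic leaves have dimension $2h$. The $h$ polynomials
\begin{equation}\label{e:hams}
H_{kj},\qquad 2\le k\le N,\qquad -(k-1)b\le Nj\le(k-1)a,
\end{equation}
are in involution and independent on these leaves. In particular, the system of \cite{AA} is Liouville integrable for every $1\le p<N/2$, with $p(N-1)+\gcd(N,p)-1$ degrees of freedom.
\end{prop}

\begin{proof}
The identity $\sum_{m=1}^{N-1}\lfloor ma/N\rfloor=\frac12\bigl((N-1)(a-1)+d_+-1\bigr)$ and its analogue for $b$ show that (\ref{e:hams}) contains $h$ functions.

Take a point where (A) and (B) hold and no outer coordinate vanishes. Suppose that the vector field of a linear combination of the functions (\ref{e:hams}) is zero there. Since $\Gamma$ is connected, the second equation in (\ref{e:flow}) forces $D$ to be scalar. Then $M_0$ is scalar and $[L,M_-]=0$, so $[L,M_+]=0$ as well.

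By (A) and (B), $M_-$ is a combination of monomials $w^{-j}L^m$ with $Nj>ma$, and $M_+$ is a combination of those with $Nj<-mb$. But $M$ is by definition a combination of monomials with $m\ge1$ and $-mb\le Nj\le ma$. Hence all its coefficients are zero.

Thus the $h$ vector fields are linearly independent. They span an isotropic subspace of the tangent space to the leaf, so the leaf has dimension at least $2h$. Proposition~\ref{p:cas} gives the opposite inequality.
\end{proof}

\section{Integrable systems under contraction}\label{s:general}

In general, the limits of the integrals and the new Casimir functions do not form a complete set. For example, take the five-dimensional Heisenberg algebra with $\{x_1,x_2\}=c$ and $\{y_1,y_2\}=-\ep^2c$. For $\ep\ne0$ the functions $c$, $y_1+\ep x_1$, $y_2+\ep x_2$ form a complete set in involution. At $\ep=0$ they all become Casimir functions, although the generic leaves are two-dimensional. In this section we show that the missing integrals can be recovered.

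We will repeatedly use the following fact, proved in Appendix~\ref{a:res}. Let $K$ be a field with a discrete valuation and $A$ a subfield, and let $\overline A\subset\overline K$ be their residue fields. Then
\begin{equation}\label{e:abh}
\td(\overline K/\overline A)\le\td(K/A).
\end{equation}

\subsection{Algebraic contractions}\label{s:contr}

Let $\K=\C((\ep))$. Let $G\subset GL(r)$ be a connected algebraic group over $\K$, and let $B_1,\dots,B_m$ be a basis of its Lie algebra $\g$. We call these data an \emph{algebraic contraction} if the matrices $B_\alpha$ are regular at $\ep=0$ and their values there are linearly independent.

These values span the contracted Lie algebra $\g_0$. The closure $\mathcal G$ of $G$ in $GL(r)$ over $\C[[\ep]]$ is a flat group scheme. It is smooth, because algebraic group schemes over a field of characteristic zero are smooth \cite[Chapter 11]{Wat}. Its Lie algebra has the basis $B_\alpha$. We denote by $G_0$ the identity component of its fiber at $\ep=0$, which has Lie algebra $\g_0$.

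There are two main examples.
\begin{enumerate}
\item Any contraction of an algebraic Lie algebra whose limit has zero center is algebraic. One uses the adjoint representation.
\item Let the $B_\alpha$ form a basis of an associative algebra, include its unit, and have structure constants regular at $\ep=0$. One uses the representation by left multiplication. Then $G_0$ is the group of invertible elements of the limiting associative algebra.
\end{enumerate}

Let $x_\alpha$ be the linear coordinates on $\g^*$ given by the $B_\alpha$, and let $2\rho$ be the generic rank of the Lie--Poisson bracket on $\g^*$. A \emph{complete family} is a Poisson commutative field $A$ with $\K\subset A\subset\K(x_1,\dots,x_m)$ and $\td(A/\K)=m-\rho$. Its \emph{limit} is
\[
\cH=\{F|_{\ep=0}:\ F\in A\cap\C[[\ep]][x_1,\dots,x_m]\}\subset\C[\g_0^*].
\]

\subsection{Limit on the cotangent bundle}

On cotangent bundles we use the convention $\{x,y\}=1$ for a coordinate $x$ and its momentum $y$. Let $\mu,\mu':T^*G\to\g^*$ be the right and left trivializations. The map $\mu$ preserves brackets, $\mu'$ changes their sign, and functions of $\mu$ commute with functions of $\mu'$. We use the same notation for $G_0$.

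\begin{prop}\label{p:cot}
If $\cH$ is the limit of a complete family, then $\mu^*\cH$ is integrable on $T^*G_0$.
\end{prop}

\begin{proof}
Let $A'\subset K=\K(T^*G)$ be the field generated by $\mu^*A$ and $\mu'^*A$. It is Poisson commutative. We claim that $\td(A'/\K)=m$.

Choose $\xi\in\g^*$ at which the bracket has rank $2\rho$ and some $m-\rho$ functions from $A$ have independent differentials. Regard $\xi$ as a covector at the unit of $G$, so that $\mu=\mu'=\xi$ there. The differentials of the components of $\mu$ and of $\mu'$ span two $m$-dimensional spaces $V$ and $V'$, which are skew-orthogonal. So $V\cap V'$ lies in the kernel of the bracket on $V$, whose dimension is $m-2\rho$. The differentials of functions from $A'$ therefore span a space of dimension at least $2(m-\rho)-(m-2\rho)=m$. This proves the claim.

The relative cotangent bundle of $\mathcal G$ is smooth over $\C[[\ep]]$. Its local ring at the generic point of $T^*G_0$ is thus a discrete valuation ring of $K$, with uniformizer $\ep$ and residue field $\overline K=\C(T^*G_0)$. This ring is closed under the bracket, and reduction modulo $\ep$ preserves brackets. Hence $\overline{A'}$ is Poisson commutative, and it contains $\mu^*\cH$. By (\ref{e:abh}), $\td(\overline K/\overline{A'})\le m$. Since $\dim T^*G_0=2m$, we get $\td(\overline{A'}/\C)\ge m$.
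\end{proof}

\subsection{Removal of degrees of freedom}

Let $X$ be an irreducible symplectic variety of dimension $2n$, and let $\mathcal F=\C(X)$. Transcendence degrees are taken over $\C$ unless another field is shown.

\begin{prop}\label{p:one}
Adjoin to $\mathcal F$ two variables $u,v$ that commute with $\mathcal F$ and satisfy $\{u,v\}=u$. If a set $\cH\subset\mathcal F[u,v]$ is integrable in $\mathcal F(u,v)$, then for every $c\in\C$ the set $\cH|_{u=0,\,v=c}$ is integrable on $X$.
\end{prop}

\begin{proof}
Let $A\supset\cH$ be a Poisson commutative field of transcendence degree $n+1$. The bracket is
\[
\{f,f'\}=\{f,f'\}_X+u\,(\partial_uf\,\partial_vf'-\partial_vf\,\partial_uf').
\]
Consider the valuation given by the order in $u$. Its residue field is $\mathcal F(v)$, with the bracket $\{\,,\}_X$ for which $v$ is central. Setting $u=0$ preserves brackets. So $\overline A$ and $A_1=\overline A(v)$ are Poisson commutative. We claim that $\td A_1\ge n+1$.

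If all nonzero elements of $A$ have order zero, then $\overline A\cong A$ and the claim is clear. Otherwise $A$ contains an element $f=u^k(f_0+O(u))$ with $k\ne0$ and $0\ne f_0\in\mathcal F(v)$. For any $f'=f'_0+O(u)$ in $A$, the coefficient of $u^k$ in $\{f,f'\}=0$ gives
\[
\{f_0,f'_0\}_X+kf_0\,\partial_vf'_0=0 .
\]
Thus the derivation $\{f_0,\cdot\}_X+kf_0\partial_v$ vanishes on $\overline A$. It does not vanish on $v$, so $v$ is transcendental over $\overline A$. Also $\td\overline A\ge(2n+1)-(n+1)=n$ by (\ref{e:abh}). The claim follows.

Now $\td(\mathcal F(v)/A_1)\le n$. Apply (\ref{e:abh}) to the order in $v-c$. Since $v$ is central, setting $v=c$ preserves brackets. We obtain a Poisson commutative field $\overline{A_1}\subset\mathcal F$ that contains $\cH|_{u=0,\,v=c}$ and has transcendence degree at least $n$.
\end{proof}

\begin{prop}\label{p:solv}
Let $P$ be a connected solvable complex linear algebraic group with Lie algebra $\p$, and let $\nu:T^*P\to\p^*$ be the right trivialization. Let $\cH$ be a set of polynomials in $\nu$ with coefficients in $\mathcal F$ that is integrable on $X\times T^*P$. If $\chi\in\p^*$ vanishes on $[\p,\p]$, then $\cH|_{\nu=\chi}$ is integrable on $X$.
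\end{prop}

\begin{proof}
First let $\dim P=1$, and let $x,y$ be the standard coordinate and momentum. If $P=\C^*$, then $\nu=xy$. We apply Proposition~\ref{p:one} with $u=x$, $v=xy$ and $c=\chi$. If $P=\C$, then $\nu=y$. We put
\[
u=1/x,\qquad v=-x(y-\chi).
\]
Then $\{u,v\}=u$ and $\nu=\chi-uv$, so Proposition~\ref{p:one} applies again.

In general, $P=Q\ltimes P'$, where $P'$ is a connected normal subgroup and $Q$ is $\C^*$ or $\C$. Write the elements of $P$ as $qp'$, so that $T^*P=T^*Q\times T^*P'$. On the Lie algebra of $Q$, the map $\nu$ is the right trivialization of $T^*Q$. For $\kappa\in\p'$ we have $\nu(\kappa)=\nu'(\Ad_q^{-1}\kappa)$, where $\nu'$ is the right trivialization of $T^*P'$.

Thus $\cH$ consists of polynomials in $\nu'$ with coefficients in $\C(X\times T^*Q)$. By induction on the dimension, the substitution $\nu'=\chi|_{\p'}$ gives an integrable set on $X\times T^*Q$. Since $\chi$ is $P$-invariant, this substitution replaces $\nu(\kappa)$ by the constant $\chi(\kappa)$. The one-dimensional case, applied to $Q$, completes the proof.
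\end{proof}

\subsection{Integrability on coadjoint orbits}

A \emph{polarization} at $\xi\in\g_0^*$ is a subalgebra that is a maximal isotropic subspace for the form $\xi([\,\cdot\,,\cdot\,])$. We need four classical facts about complex Lie algebras and groups.
\begin{itemize}
\item A solvable Lie algebra has a polarization at every $\xi$ (Vergne; see \cite[Section 1.12]{Dix}).
\item Any Lie algebra has a solvable polarization at every $\xi$ whose coadjoint orbit has maximal dimension (Duflo; see \cite[Section 1.12]{Dix}).
\item A linear Lie algebra and its algebraic hull have the same derived algebra \cite[Section 7]{Borel}.
\item For a connected solvable algebraic subgroup $P$, the map $G_0\to G_0/P$ has a rational section \cite{Ros}.
\end{itemize}

\begin{prop}\label{p:general}
Let $\cH$ be the limit of a complete family under an algebraic contraction, and let $G_\xi\subset G_0$ be the stabilizer of $\xi\in\g_0^*$. Assume that the orbit of $\xi$ has maximal dimension, or that $\g_0$ is solvable. Then $\cH$ is integrable on the finite covering $G_0/G_\xi^\circ$ of the orbit, where $G_\xi^\circ$ is the identity component. For contractions of associative algebras, $\cH$ is integrable on the orbit itself.
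\end{prop}

\begin{proof}
Choose a solvable polarization $\p$ at $\xi$. Its algebraic hull has the same derived algebra, so it is isotropic and equals $\p$. Hence $\p$ is the Lie algebra of a connected solvable algebraic subgroup $P$. A maximal isotropic subspace contains the kernel of the form, so $P\supset G_\xi^\circ$.

Take a section $\sigma$ of $G_0\to G_0/P$ over a dense open set $U$. The map $(x,p)\mapsto\sigma(x)p$ identifies $T^*U\times T^*P$ with an open part of $T^*G_0$. The components of $\mu$ are linear in the momenta and invariant under right translations by $P$. So they are polynomials in $\nu$ whose coefficients are functions on $T^*U$. Put
\[
\mu_\xi=\mu|_{\nu=\xi|_{\p}}:\ T^*U\longrightarrow\g_0^*.
\]
By Propositions~\ref{p:cot} and~\ref{p:solv}, the set $\mu_\xi^*\cH$ is integrable on $T^*U$. The map $\mu_\xi$ preserves brackets, because $\xi$ vanishes on $[\p,\p]$.

It remains to identify this map. Let $\eta$ be the left trivialization of a covector at $\sigma(x)$. Then $\nu=\eta|_{\p}$ and $\mu=\Ad^*_{\sigma(x)}\eta$. Therefore
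\[
T^*U\cong U\times(\xi+\p^\perp),\qquad \mu_\xi(x,\eta)=\Ad^*_{\sigma(x)}\eta .
\]
The $P$-orbit of $\xi$ lies in $\xi+\p^\perp$. Its dimension is $\dim\p-\dim G_\xi=\dim\p^\perp$, so it is open there. Consequently, a dense open part of $T^*U$ is identified with an open part of $G_0/(P\cap G_\xi)$, and $\mu_\xi$ becomes the covering map onto the orbit. As $\mu_\xi$ preserves brackets, the bracket of $T^*U$ is the one lifted from the orbit. Pulling the integrals back to $G_0/G_\xi^\circ$ proves the first statement.

In the associative case, an invertible element $y$ fixes $\xi$ if and only if $\xi(xy)=\xi(yx)$ for all $x$. This condition is linear in $y$. So $G_\xi$ is Zariski open in a vector space, and hence connected.
\end{proof}

\section{General limiting systems of the elliptic top}

\subsection{Limiting Poisson algebra and Hamiltonian}

\begin{prop}\label{p:poly}
Under the scaling (\ref{e:scal}), the bracket and the Hamiltonian both have finite limits if and only if
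\begin{equation}\label{e:poly}
g_{ik}\le g_{ij}+g_{jk},\qquad g_{i,i-1}+g_{i,i+1}\le1\qquad\text{for all }i,j,k .
\end{equation}
The limiting Hamiltonian is
\begin{equation}\label{e:limH}
\wt H=\frac12\sum_il_i^2-\sum k\,\wt S_{i+n,i}\wt S_{i+k,i+k+n},
\end{equation}
where the second sum runs over $1\le i\le N$ and $n,k\ge1$ with $g_{i+n,i}+g_{i+k,i+k+n}=kn$. The limiting system is constant on the relative interior of each face of the polyhedron (\ref{e:poly}).
\end{prop}

\begin{proof}
The first condition is (\ref{e:tri}). All terms of the second sum in (\ref{e:ham}) have the same sign, so they cannot cancel. Hence $H$ has a limit exactly when
\begin{equation}\label{e:all}
g_{i+n,i}+g_{i+k,i+k+n}\le kn\qquad\text{for all }i\text{ and all }n,k\ge1,
\end{equation}
and the limit is then (\ref{e:limH}). The case $n=k=1$ is the second condition in (\ref{e:poly}).

Conversely, assume (\ref{e:poly}). Then $g_{ij}+g_{ji}\ge0$, and
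\[
g_{i+1,i}+g_{i+k,i+k+1}=\sum_{s=i+1}^{i+k}(g_{s,s-1}+g_{s,s+1})-\sum_{s=i+1}^{i+k-1}(g_{s,s+1}+g_{s+1,s})\le k .
\]
Adding these inequalities for $i,\dots,i+n-1$ and using (\ref{e:tri}), we get (\ref{e:all}).

Finally, a linear inequality valid on a polyhedron is either an equality throughout the relative interior of a given face or strict throughout it.
\end{proof}

For $N=2$ the polyhedron is the triangle $g_{12}\le\frac12$, $g_{21}\le\frac12$, $g_{12}+g_{21}\ge0$. Its vertex $(\frac12,\frac12)$ gives the periodic Toda chain. For every $N$ it contains the band scalings (\ref{e:gab}). Its points of the form $g_{ij}=f_i-f_j$ are singular gauge transformations of the kind used in \cite{Smirnov}, and they do not contract the algebra.

There are also limits of neither type. For example, take $N=3$ and
\[
g_{23}=g_{32}=0,\qquad g_{12}=g_{13}=\tfrac12,\qquad g_{21}=g_{31}=1 .
\]
The limiting algebra is $\mathfrak{gl}(2,\C)\ltimes\C^4$, and
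\[
\wt H=\tfrac12(l_1^2+l_2^2+l_3^2)-\wt S_{12}\wt S_{13}-\wt S_{21}\wt S_{23}-\wt S_{31}\wt S_{32}-3\wt S_{21}\wt S_{31}.
\]

\subsection{Integrability}

We can treat more general substitutions than (\ref{e:scal}) at no extra cost. Let $t$ be a positive integer power of $\ep$. Let $B_0=1,B_1,\dots,B_{N^2-1}$ be a basis of $\operatorname{Mat}(N,\K)$ with $\Tr B_\alpha=0$ for $\alpha\ge1$. We call the coordinates $x_\alpha=\Tr(SB_\alpha)$, $\alpha\ge1$, \emph{admissible} if the structure constants of matrix multiplication in this basis are regular at $\ep=0$. This condition is preserved under conjugation by any element of $GL(N,\K)$, however singular.

Consider the polynomials in the integrals of the top, with coefficients in $\K$, that are regular at $\ep=0$ when written in the coordinates $x_\alpha$. We call their values at $\ep=0$ the \emph{limiting Hamiltonians}. This definition allows one to rescale time and to subtract divergent Casimir terms.

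We can now prove the main result.

\begin{prop}\label{p:main}
In any admissible coordinates, the set of limiting Hamiltonians of the elliptic $SL(N,\C)$ top is integrable on every symplectic leaf of maximal dimension. If the limiting Lie algebra is solvable, it is integrable on every leaf.

In particular, for every point of the polyhedron (\ref{e:poly}), the Hamiltonian (\ref{e:limH}) is Liouville integrable, with rational integrals, on all leaves of maximal dimension. If $g_{ij}+g_{ji}>0$ for all $i\ne j$, this holds on all leaves.
\end{prop}

\begin{proof}
Pass to $\mathfrak{gl}(N)$ by adding the central coordinate $x_0=\Tr S$, and regard the integrals as functions of the traceless part of $S$. Together with $x_0$ they generate a Poisson commutative field of transcendence degree
\[
\frac{N(N+1)}2=N^2-\frac{N(N-1)}2
\]
over $\K$. This is a complete family.

The basis $B_\alpha$ defines a contraction of an associative algebra. Since commutators are traceless, $\g_0$ is the direct sum of a central line and the limiting Lie algebra of the top. The leaves of the top are therefore the orbits of $G_0$ with $x_0=0$, and their maximal dimension is the same as in $\g_0^*$. Proposition~\ref{p:general} gives the first two statements.

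Now take a point of (\ref{e:poly}). The inequalities have integer coefficients, so by Proposition~\ref{p:poly} we may assume that the $g_{ij}$ are rational. Choose $\ep$ so that all $t^{g_{ij}}$ lie in $\K$. The coordinate $\wt S_{ij}$ corresponds to the matrix $B_{ij}=t^{g_{ij}}E_{ji}$, and
\[
B_{jk}B_{ij}=t^{g_{ij}+g_{jk}-g_{ik}}B_{ik}.
\]
Hence the unit matrix, the matrices $E_{ii}-E_{i+1,i+1}$ with $i<N$, and the $B_{ij}$ with $i\ne j$ define admissible coordinates. The function $\wt H$ is a limiting Hamiltonian.

Suppose finally that $g_{ij}+g_{ji}>0$ for $i\ne j$. By (\ref{e:tri}), every nontrivial closed path of indices then has positive total weight. So a product of off-diagonal $B_{ij}$ along a path that visits some index twice tends to zero. Their limits thus span a nilpotent ideal with commutative quotient, and $\g_0$ is solvable.
\end{proof}

The scalings (\ref{e:gab}) satisfy the last condition. The band systems, and in particular those of \cite{AA}, are therefore integrable on all their symplectic leaves, including the singular ones.

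\section{Conclusion}

We have shown that integrability is preserved by algebraic contractions, with no assumption on the rank of the limiting bracket. For the elliptic top, the scalings with a finite limit form the polyhedron (\ref{e:poly}), and each of them gives an integrable system. For the band systems we have listed complete sets of polynomial Hamiltonians and Casimir functions, which answers the question of \cite{AA}.

Two problems remain. The integrals of Section~\ref{s:general} are constructed separately on each leaf, and we have no closed formulas for them on a general face of the polyhedron. Also, when the limiting algebra is not solvable, our proof does not cover the singular leaves that have no solvable polarization.

\appendix

\section{Fourier expansion of the Lax matrix}\label{a:fourier}

In the notation of \cite{AA}, $S=\sum s_{mn}T_{mn}$ and
\[
L^{\rm rot}(z)=\sum_{(m,n)\ne(0,0)}s_{mn}\,\be\Bigl(-\frac{nz}N\Bigr)\,\phi\Bigl(-\frac{m+n\tau}N,z\Bigr)T_{mn},\qquad
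\phi(u,z)=\frac{\vartheta(u+z)\vartheta'(0)}{\vartheta(u)\vartheta(z)}.
\]
Here $0\le m,n<N$, and $\vartheta$ is the odd theta function. The matrix $T_{mn}$ has the entries $\be(mn/2N)\be(im/N)$ at the positions $(i,i+n)$ and zeros elsewhere.

For $0<\operatorname{Im}z<\operatorname{Im}\tau$, Kronecker's expansion \cite{Weil} reads
\[
\phi(u,z)=-2\pi\rmi\sum_{k\in\mathbb Z}\frac{\be(kz)}{1-\be(u+k\tau)} .
\]
Putting $r=n-kN$, we find
\[
\be\Bigl(-\frac{nz}N\Bigr)\phi\Bigl(-\frac{m+n\tau}N,z\Bigr)=2\pi\rmi\sum_{r\equiv n\ ({\rm mod}\ N)}\frac{\zeta^r}{\be(-m/N)-t^r}.
\]
The shift $(\Theta S)_{ij}=S_{i+1,j+1}$ multiplies $T_{mn}$ by $\be(m/N)$. So the coefficient of $2\pi\rmi\zeta^r$ in $L^{\rm rot}$ is $(\Theta^{-1}-t^r)^{-1}$ applied to the $r$-th cyclic diagonal of $S$. For $r=0$ this gives the $l_i$. For $r\ne0$ the geometric series gives (\ref{e:coef}).

The Hamiltonian of \cite{AA} is $\frac12\Tr(L^{\rm rot})^2-\frac12E_2(z)\Tr S^2$. The Eisenstein function $E_2(z)=\sum_k\pi^2\sin^{-2}\pi(z+k\tau)$ has zero constant Fourier coefficient in the strip. Hence this Hamiltonian equals
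\[
-4\pi^2\Bigl(\frac12\sum_il_i^2+\sum_i\sum_{n\ge1}\Lambda_{i,i+n}\Lambda_{i+n,i}\Bigr).
\]
Substitute (\ref{e:coef}) and shift the index $i$. The factor $k$ in (\ref{e:ham}) is the number of ways to write $k=k_1+k_2$ with $k_1\ge1$ and $k_2\ge0$.

\section{Generic band matrices}\label{a:generic}

We prove properties (A) and (B) from Section~\ref{s:band}.

Let $Y$ be the component of $L$ of degree $a$. Then
\[
\det(\lambda-Y(w))=\prod_{r=1}^{d_+}\bigl(\lambda^{N/d_+}-c_rw^{a/d_+}\bigr),\qquad
c_r=\prod_{\substack{1\le i\le N\\ i\equiv r\ ({\rm mod}\ d_+)}}L_{i,i+a}.
\]
For generic $L$ the $c_r$ are distinct and nonzero, so this polynomial has simple roots. Then $1,Y,\dots,Y^{N-1}$ are linearly independent over $\C(w)$. The highest component of $w^{-j}L^m$ is $w^{-j}Y^m$, which gives the first half of (B). The component of degree $-b$ gives the second half in the same way.

Call an $N\times N$ matrix \emph{cyclic} if its minimal polynomial has degree $N$. For fixed $w\ne0$, the map $L\mapsto L(w)$ is a linear isomorphism onto the space $W$ of traceless matrices supported on the cyclic diagonals $-b,\dots,a$. This space contains the irreducible $N$-dimensional representation of $\mathfrak{sl}(2,\C)$ by tridiagonal matrices, and every nonzero element of that representation is cyclic.

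The noncyclic matrices in $W$ thus form a closed cone that meets a three-dimensional subspace only at zero. Its codimension is at least $3$. Since $w$ is a single parameter, a generic $L$ has $L(w)$ cyclic for all $w\ne0$.

For such $L$, any element of the centralizer can be written uniquely as $\sum_{m<N}f_m(w)L^m$ with rational $f_m$. The powers $1,L(w),\dots,L(w)^{N-1}$ are linearly independent at every $w\ne0$, so the $f_m$ have no poles there. They are therefore Laurent polynomials, which proves (A).

\section{Inequality for residue fields}\label{a:res}

Let $R\subset K$ be the valuation ring. By definition, $\overline A$ is the image of $A\cap R$ in $\overline K$. Suppose that the residues of $y_1,\dots,y_s\in R$ are algebraically independent over $\overline A$, and that the $y_i$ satisfy a nontrivial polynomial relation over $A$. Divide the relation by a coefficient of least valuation. All coefficients now lie in $A\cap R$, and one of them equals $1$. Passing to residues gives a nontrivial relation over $\overline A$, a contradiction. So the $y_i$ are algebraically independent over $A$, and (\ref{e:abh}) follows.

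\end{document}
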